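\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theorem0}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Veronese subrings of algebras with straightening laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We settle the question whether the Veronese subrings of an algebra with
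straightening laws (ASL) are again ASLs. By contracting monomial ideals, we
prove that over an infinite field this holds for every discrete ASL in every
degree, which extends results of Conca and Constantinescu. In general it fails:
we give a three-dimensional normal ASL domain none of whose proper Veronese
subrings is an ASL.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is a field, $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
Posets are finite. A graded algebra is a finitely generated $\N$-graded
$K$-algebra $A$ with $A_0=K$. Its $d$-th \emph{Veronese subring} is
$A^{(d)}=\bigoplus_{k\in\N}A_{dk}$, with $A_{dk}$ placed in degree $k$. For a
monomial ideal $I$, we write $\delta(I)$ for the largest degree of a minimal
generator.

Algebras with straightening laws, or ASLs, were introduced by De
Concini--Eisenbud--Procesi \cite{DEP,Ei} as a common framework for Grassmannians,
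Schubert varieties and determinantal rings. The generators of an ASL are indexed
by a poset $\Pi$. The products along multichains of $\Pi$ form a basis, and the
product of two incomparable generators is a combination of basis elements having
a factor smaller than both. The ASL is \emph{homogeneous} if its generators have
degree one. The basic example is the \emph{discrete} ASL $K[\Pi]$, in which all
products of incomparable generators vanish. Every ASL on $\Pi$ degenerates to
$K[\Pi]$ along a reverse lexicographic order.

We are concerned with the following question, which is the subject of \cite{Co}.
\begin{quote}
\emph{If $A$ is a homogeneous ASL, is $A^{(d)}$ an ASL?}
\end{quote}
Both the poset and the generators of $A^{(d)}$ may be chosen freely. This freedom
is needed even for a polynomial ring, where the monomials of degree $d$ do not in
general work. Conca \cite{Conca} answered the question affirmatively for
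polynomial rings over infinite fields, using products of generic linear forms.
Constantinescu \cite{Co} did so for $d=2$ when $A$ is discrete or a Hibi ring. In
dimension at most three he also constructed, for all $d$, a poset with the
combinatorial properties that such a structure would require. To our knowledge,
the discrete case with $d\ge3$ was open, and no counterexample was known for any
$d$.

The question is related to Shibuta's work on contraction ideals \cite{Sh}. If
$A=S/I$ for a polynomial ring $S$, then $A^{(d)}$ is defined by the contraction
$\phi^{-1}(I)$ under a presentation $\phi$ of $S^{(d)}$. Shibuta takes $\phi$ to
be monomial and proceeds in two steps. First, if $I$ is a monomial ideal, then a
Gr\"obner basis of $\phi^{-1}(I)$ is obtained by adding monomials to one of
$\Ker\phi$, and degree bounds and square-freeness are preserved. Second, taking
initial ideals commutes with contraction, which reduces the general case to the
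first step. It follows that every Veronese subring of a homogeneous ASL has a
square-free quadratic initial ideal. However, the term order is not the one that
an ASL requires.

We show that the first step can be carried out with a reverse lexicographic
order, once $\phi$ is replaced by a suitable presentation by products of linear
forms (Theorem \ref{monomial}). The same presentation gives our first result.

\begin{theorem0}[Theorem \ref{discrete}]\label{thm1}
Let $K$ be infinite, $\Pi$ a poset and $d\ge1$. Let $\Pi^+$ be obtained from
$\Pi$ by placing a chain of $d-1$ new elements above it. Let $\Pi^{(d)}$ be the
set of $d$-element chains of $\Pi^+$, ordered by
\[
\sigma\preceq\tau\iff\text{every element of $\tau\setminus\sigma$ is greater
than $\max\sigma$}.
\]
Then $K[\Pi]^{(d)}$ is a homogeneous ASL on $\Pi^{(d)}$.
\end{theorem0}

By Shibuta's second step, $A^{(d)}$ then degenerates to $K[\Pi^{(d)}]$ for every
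homogeneous ASL $A$ on $\Pi$ (Corollary \ref{degeneration}). Thus there is a
candidate poset in every dimension and every degree. Nevertheless the
straightening laws need not lift, and the answer to the question is negative.

\begin{theorem0}[Proposition \ref{A is ASL} and Theorem \ref{counter}]\label{thm2}
Let $K$ be any field, and let
\[
T=K[t,u,v,w]/\langle tw-u^3-v^2\rangle,\qquad \deg(t,u,v,w)=(1,2,3,5).
\]
Set $A=T^{(5)}$. Then the following hold.
\begin{enumerate}
\item $A$ is a normal domain of dimension three, and it is a homogeneous ASL on a
poset with six elements.
\item For every $d\ge2$, the ring $A^{(d)}$ is not an ASL on any poset, even if
homogeneous generators of arbitrary positive degrees are allowed. In fact no
graded presentation of $A^{(d)}$ has a square-free reverse lexicographic initial
ideal.
\end{enumerate}
\end{theorem0}

In Section \ref{sec:further} we show that the dimension of this example is the
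least possible over an algebraically closed field. We also extend
Constantinescu's result for $d=2$ to a class that contains the Grassmannians. We
do not decide the special cases of Grassmannians and Hibi rings with $d\ge3$.

Let us illustrate Theorem \ref{thm1}. Let $\Pi=\{1,2,3\}$ with $1<2$ and $1<3$,
so that $\Q[\Pi]=\Q[y_1,y_2,y_3]/\langle y_2y_3\rangle$, and let $d=3$. To the
new elements $4<5$ of $\Pi^+$ we attach the linear forms
\[
y_4=y_1+y_2+y_3,\qquad y_5=y_1+2y_2+3y_3.
\]
The poset $\Pi^{(3)}$ has seven elements, with relations
\[
124\prec125,\ 145,\ 245\qquad\text{and}\qquad 134\prec135,\ 145,\ 345.
\]
The generators are the products $y_{ijk}=y_iy_jy_k$. Two of the straightening
relations are
\[
y_{124}\,y_{134}=0,\qquad y_{125}\,y_{245}=2\,y_{124}\,y_{245}-y_{124}\,y_{125}.
\]
The first comes from the monomial $y_2y_3$. The second comes from the identity
$y_2y_5=y_2(2y_4-y_1)$, which holds in $\Q[\Pi]$.

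\section{Preliminaries on straightening laws}
We collect the definitions and the known results that we use. General references
are \cite{BV,DEP,EiBook}.

\begin{Definition}
Let $B$ be a graded algebra, $H$ a poset, and $(b_\sigma)_{\sigma\in H}$ a family
of homogeneous elements of positive degree. A \emph{standard monomial} is a
product $b_{\sigma_1}\cdots b_{\sigma_k}$ with $k\ge0$ and
$\sigma_1\le\dots\le\sigma_k$. If $k\ge1$, we call $\sigma_1$ its \emph{least
index}. We say that $B$ is an \emph{ASL on $H$} if the following hold.
\begin{enumerate}
\item[(ASL1)] The standard monomials form a $K$-basis of $B$.
\item[(ASL2)] If $\sigma$ and $\tau$ are incomparable, then every standard
monomial in the expansion of $b_\sigma b_\tau$ has least index smaller than both
$\sigma$ and $\tau$.
\end{enumerate}
\end{Definition}

Let $J_H\subset K[x_\sigma\mid\sigma\in H]$ be the ideal generated by the
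products $x_\sigma x_\tau$ with $\sigma,\tau$ incomparable. The discrete ASL
$K[H]$ is the quotient by $J_H$.

\begin{Definition}
Let $x_1,\dots,x_N$ be variables of positive degrees. The \emph{reverse
lexicographic order} with least variable $x_1$ compares monomials first by
degree. Of two monomials of equal degree, the smaller is the one with the larger
exponent at the first index where they differ.
\end{Definition}

\begin{Proposition}[\cite{DEP}, {\cite[Section 5]{BV}}]\label{basic}
Let $B=K[x_\sigma\mid\sigma\in H]/I$ be an ASL on $H$.
\begin{enumerate}
\item For the reverse lexicographic order given by any linear extension of $H$,
we have $\initial(I)=J_H$. In particular, $B$ is reduced.
\item If $\Omega\subset H$ is downward closed, then
$\langle b_\sigma\mid\sigma\in\Omega\rangle$ is spanned by the standard monomials
with an index in $\Omega$. The quotient is an ASL on $H\setminus\Omega$.
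\end{enumerate}
\end{Proposition}

For the reverse lexicographic order, $x_1$ divides a homogeneous polynomial if
and only if it divides its initial term. This has the following standard
consequence.

\begin{Proposition}[{\cite[Proposition 15.12]{EiBook}}]\label{revlex}
For a homogeneous ideal $I$ and the reverse lexicographic order with least
variable $x_1$,
\[
\initial(I+\langle x_1\rangle)=\initial(I)+\langle x_1\rangle,\qquad
\initial(I:x_1)=\initial(I):x_1.
\]
\end{Proposition}

Next we state Shibuta's theorem in the Veronese case. Let $S=K[y_1,\dots,y_n]$ be
standard graded, and let
\[
\phi_0:K[x_a\mid a\in\N^n,\ a_1+\dots+a_n=d]\to S,\qquad x_a\mapsto y^a.
\]

\begin{Theorem}[{\cite[Sections 3.4 and 4.1]{Sh}}]\label{shibuta}
Let $I\subset S$ be a homogeneous ideal, and let $\omega\in\N^n$ be such that
$\initial_\omega(I)$ is a monomial ideal. Let $\omega'$ give $x_a$ the weight
$\omega\cdot a$. Then
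\[
\initial_{\omega'}(\phi_0^{-1}(I))=\phi_0^{-1}(\initial_\omega(I)).
\]
If $\initial_\omega(I)$ is generated by square-free monomials of degree at most
two, then so is some initial ideal of $\phi_0^{-1}(I)$.
\end{Theorem}

To recognize ASLs we use a criterion which abstracts the classical argument of
restricting to Schubert varieties (compare \cite[Section 4]{BV}).

\begin{Lemma}\label{criterion}
Let $B$ be a graded algebra and $H$ a poset. For $\sigma\in H$, let
$b_\sigma\in B_1$ and let $Q_\sigma$ be a proper homogeneous ideal of $B$.
Suppose that
\begin{enumerate}
\item[(a)] $Q_\sigma\subset Q_\tau$ whenever $\sigma\le\tau$;
\item[(b)] $b_\tau\in Q_\sigma$ unless $\sigma\le\tau$;
\item[(c)] $b_\sigma$ is a non-zero-divisor on $B/Q_\sigma$;
\item[(d)] for each $k\ge1$, the number of multichains
$\sigma_1\le\dots\le\sigma_k$ is $\dim_KB_k$.
\end{enumerate}
Then $B$ is a homogeneous ASL on $H$.
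\end{Lemma}
\begin{proof}
Let $f$ be a linear combination of standard monomials of degree $k\ge1$ whose
coefficients are not all zero. Let $\rho$ be maximal among the least indices that
occur. We claim that $f\notin Q_\rho$, and argue by induction on $k$.

By (b), we have $f\equiv b_\rho f'$ modulo $Q_\rho$, where $f'$ is a non-trivial
combination of standard monomials of degree $k-1$ with all indices $\ge\rho$. If
$k=1$, then $f'$ is a non-zero constant. If $k>1$, then by induction
$f'\notin Q_{\rho'}$ for some $\rho'\ge\rho$. In both cases $f'\notin Q_\rho$,
using (a) in the second. Now (c) proves the claim.

Hence the standard monomials are linearly independent, and (d) gives (ASL1). Let
$\sigma,\tau$ be incomparable with $b_\sigma b_\tau\ne0$, and apply the claim to
the expansion of $b_\sigma b_\tau$. If $\rho$ is maximal among its least indices,
then $b_\sigma b_\tau\notin Q_\rho$, so $\rho\le\sigma$ and $\rho\le\tau$ by (b).
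Both inequalities are strict, since $\sigma$ and $\tau$ are incomparable. Every
least index lies below a maximal one, so (ASL2) holds.
\end{proof}

\section{Straightening laws and contraction ideals}
In this section $K$ is infinite. We first put an ASL structure on $S^{(d)}$. We
then show that square-free monomial ideals are spanned by its standard monomials,
and finally we pass to arbitrary ASLs by degeneration.

\subsection{The case of the zero ideal}
Following Conca \cite{Conca}, we generate $S^{(d)}$ by products of linear forms.
Conca takes the factors from $d$ generic bases of $S_1$. We take them from a
single sequence that begins with the variables, so that the coordinate subspaces
remain visible.

\begin{Notation}\label{notation}
Let $n,d\ge1$ and $S=K[y_1,\dots,y_n]$. Choose linear forms
$y_{n+1},\dots,y_{n+d-1}$ such that any $n$ of $y_1,\dots,y_{n+d-1}$ are linearly
independent. For $F\subset[n+d-1]$, set $y_F=\prod_{i\in F}y_i$.

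For a finite totally ordered set $E$, let $\Sigma(E)$ be the set of its
$d$-element subsets. For $\sigma,\tau\in\Sigma(E)$, set
\[
U(\sigma)=\sigma\cup\{i\in E\mid i>\max\sigma\},\qquad
\sigma\le\tau\iff\tau\subset U(\sigma).
\]
We write $\Sigma=\Sigma([n+d-1])$.
\end{Notation}

If $\tau\subset U(\sigma)$, then $\max\tau\ge\max\sigma$, because $U(\sigma)$ has
only $d-1$ elements below $\max\sigma$. Hence $\sigma\le\tau$ is equivalent to
$U(\tau)\subset U(\sigma)$. Since $\sigma$ consists of the $d$ smallest elements
of $U(\sigma)$, this is a partial order. For $E'\subset E$, the poset
$\Sigma(E')$ is an induced subposet of $\Sigma(E)$.

\begin{Proposition}\label{polynomial}
The ring $S^{(d)}$ is a homogeneous ASL on $\Sigma$ with generators $y_\sigma$.
\end{Proposition}
\begin{proof}
We apply Lemma \ref{criterion} with
$Q_\sigma=\langle y_i\mid i\notin U(\sigma)\rangle\cap S^{(d)}$. Conditions (a)
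and (b) are immediate. The number of indices $i\notin U(\sigma)$ is
$\max\sigma-d\le n-1$. The corresponding forms therefore generate a prime ideal
of $S$ that contains no $y_j$ with $j\in\sigma$. This gives (c).

Let $N(m,k)$ be the number of multichains $\sigma_1\le\dots\le\sigma_k$ in
$\Sigma([m+d-1])$, with $N(m,0)=1$. For $0\le r\le m-1$, there are
$\binom{r+d-1}{d-1}$ elements $\sigma$ with $\max\sigma=d+r$. For each of them,
the elements $\ge\sigma$ form the poset
$\Sigma(U(\sigma))\cong\Sigma([m-r+d-1])$. Thus
\[
N(m,k)=\sum_{r=0}^{m-1}\binom{r+d-1}{d-1}N(m-r,k-1).
\]
By induction on $k$, we get $\sum_{m\ge1}N(m,k)z^{m-1}=(1-z)^{-dk-1}$. Hence
$N(n,k)=\binom{dk+n-1}{n-1}=\dim_KS_{dk}$, which is (d).
\end{proof}

\subsection{The case of monomial ideals}
For a standard monomial $M=y_{\sigma_1}\cdots y_{\sigma_k}$, we define
\[
\supp M=[n]\cap(\sigma_1\cup\dots\cup\sigma_k).
\]
In \cite[Section 3.1]{Sh}, distinct standard monomials map to distinct monomials
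of $S$, so every monomial ideal meets $S^{(d)}$ in a span of standard monomials.
Our standard monomials are not monomials of $S$, but the conclusion survives for
square-free ideals.

\begin{Lemma}\label{span}
Let $I\subset S$ be a square-free monomial ideal. Then $I\cap S^{(d)}$ is spanned
by the standard monomials $M$ with $y_{\supp M}\in I$.
\end{Lemma}
\begin{proof}
These standard monomials lie in $I$, since $y_{\supp M}$ divides $M$.

For $F\subset[n]$, let $P_F=\langle y_i\mid i\in[n]\setminus F\rangle$. If
$\supp M\not\subset F$, then $M\in P_F$. We claim that the standard monomials
with $\supp M\subset F$ are linearly independent modulo $P_F$. If $F=\emptyset$,
the only one is $1$. Otherwise put $E=F\cup\{n+1,\dots,n+d-1\}$. Any $|F|$ of the
forms $y_i$ with $i\in E$ are linearly independent in $S/P_F$, and the monomials
in question are the standard monomials of $\Sigma(E)$. So the claim is
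Proposition \ref{polynomial} for $S/P_F$. It follows that $P_F\cap S^{(d)}$ is
spanned by the standard monomials with $\supp M\not\subset F$.

Now let $M$ occur in the expansion of some $f\in I\cap S^{(d)}$, and put
$F=\supp M$. Then $f\notin P_F$, so $I\not\subset P_F$. As $I$ is a square-free
monomial ideal, this means that $y_F\in I$.
\end{proof}

Let $R=K[x_\sigma\mid\sigma\in\Sigma]$, and define $\phi:R\to S$ by
$\phi(x_\sigma)=y_\sigma$. Let $L(I)\subset R$ be generated by the monomials
$x_{\sigma_1}\cdots x_{\sigma_k}$ for which $M=y_{\sigma_1}\cdots y_{\sigma_k}$
is standard and $y_{\supp M}\in I$. The next theorem is the reverse lexicographic
counterpart of Shibuta's first step, and its proof follows his.

\begin{Theorem}\label{monomial}
Let $I\subset S$ be a square-free monomial ideal. For the reverse lexicographic
order given by any linear extension of $\Sigma$, the following hold.
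\begin{enumerate}
\item $\initial(\phi^{-1}(I))=J_\Sigma+L(I)$.
\item This ideal is generated by square-free monomials of degree at most
$\max\{2,\delta(I)\}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) We have $J_\Sigma=\initial(\Ker\phi)$ by Propositions \ref{polynomial} and
\ref{basic}, and $L(I)\subset\phi^{-1}(I)$. By Lemma \ref{span}, the monomials
outside $J_\Sigma+L(I)$ map to a basis of $(S/I)^{(d)}$. Hence the inclusion
$J_\Sigma+L(I)\subset\initial(\phi^{-1}(I))$ is an equality.

(2) Let $x_{\sigma_1}\cdots x_{\sigma_k}$ be one of the generators of $L(I)$.
Some minimal generator $y_F$ of $I$ has $F\subset\sigma_1\cup\dots\cup\sigma_k$.
For each $i\in F$, choose one $\sigma_j$ containing $i$. The product of the
distinct variables so chosen lies in $L(I)$, divides the given monomial, and has
degree at most $|F|$.
\end{proof}

We now specialize to $I=J_\Pi$. Identify $\Pi$ with $[n]$ by a linear extension,
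and identify the new elements of $\Pi^+$ with $n+1,\dots,n+d-1$. Then the set
$\Pi^{(d)}$ of Theorem \ref{thm1} is a subset of $\Sigma$. The argument after
Notation \ref{notation}, applied in $\Pi^+$, shows that $\preceq$ is a partial
order. Directly from the definitions,
\begin{equation}\label{order}
\sigma\preceq\tau\iff\sigma\le\tau\text{ in $\Sigma$, and $\sigma\cup\tau$ is a
chain of $\Pi^+$}.
\end{equation}

\begin{Theorem}\label{discrete}
The ring $K[\Pi]^{(d)}$ is a homogeneous ASL on $\Pi^{(d)}$, whose generators are
the images of the $y_\sigma$.
\end{Theorem}
\begin{proof}
A subset of $\Pi^+$ is a chain if and only if its intersection with $[n]$ is a
chain. By \eqref{order}, the multichains of $\Pi^{(d)}$ are therefore the
multichains of $\Sigma$ whose standard monomial $M$ satisfies
$y_{\supp M}\notin J_\Pi$. So (ASL1) follows from Lemma \ref{span}.

Let $\sigma,\tau$ be incomparable in $\Pi^{(d)}$. If $\sigma\cup\tau$ is not a
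chain, then $y_\sigma y_\tau=0$ in $K[\Pi]$. Otherwise $\sigma$ and $\tau$ are
incomparable in $\Sigma$. By Proposition \ref{polynomial}, there is an identity
\[
y_\sigma y_\tau=\sum c_{\rho\rho'}\,y_\rho y_{\rho'}\qquad(c_{\rho\rho'}\ne0)
\]
in $S$, where $\rho\le\rho'$ and $\rho<\sigma,\tau$ in $\Sigma$ for every term.
Put $F=[n]\cap(\sigma\cup\tau)$. The left side lies in $\langle y_F\rangle$, so
by Lemma \ref{span} the support of every term contains $F$. If a term is non-zero
in $K[\Pi]$, then its support is a chain, and hence so is
$\rho\cup\rho'\cup\sigma\cup\tau$. By \eqref{order}, we then have
$\rho\preceq\rho'$, $\rho\prec\sigma$ and $\rho\prec\tau$. This proves (ASL2).
\end{proof}

\subsection{Degeneration to the case of monomial ideals}
\begin{Corollary}\label{degeneration}
Let $A$ be a homogeneous ASL on $\Pi$, and let $d\ge1$.
\begin{enumerate}
\item $A^{(d)}$ has a presentation with a square-free quadratic initial ideal.
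\item $A^{(d)}$ has a Gr\"obner degeneration to a homogeneous ASL on
$\Pi^{(d)}$. In particular, $A^{(d)}$ and $K[\Pi^{(d)}]$ have the same Hilbert
function.
\end{enumerate}
\end{Corollary}
\begin{proof}
Write $A=S/I$. By Proposition \ref{basic}, there is a weight vector $\omega$ with
$\initial_\omega(I)=J_\Pi$. Theorem \ref{shibuta} gives (1). It also shows that
$\phi_0^{-1}(I)$ degenerates to $\phi_0^{-1}(J_\Pi)$, which defines
$K[\Pi]^{(d)}$. Now apply Theorem \ref{discrete}.
\end{proof}

The generators $y_\sigma$ are in general not homogeneous for $\omega$. So this
degeneration cannot be merged with the reverse lexicographic one of Theorem
\ref{monomial} in the way that the two steps are merged in \cite{Sh}. The next
section shows that no other choice of generators can repair this.

\section{An ASL whose Veronese subrings are not ASLs}
The least generator of an ASL domain of dimension three cuts out a curve. We
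first show that this curve is of a very restricted kind. We then construct a
surface on which such curves have small degree.

\subsection{Curves with square-free reverse lexicographic initial ideals}
\begin{Definition}
A graded algebra $B$ is \emph{revlex square-free} if
$B\cong K[x_1,\dots,x_N]/I$ as graded algebras, for some variables of positive
degrees, in such a way that the reverse lexicographic initial ideal of $I$ is
square-free.
\end{Definition}

Every ASL is revlex square-free, by Proposition \ref{basic}. The property is
preserved by extensions of $K$, and it implies that $B$ is reduced. Let $x\in B$
be the image of the least variable $x_1$. By Proposition \ref{revlex},
$B/\langle x\rangle$ is revlex square-free with $N-1$ variables. If $x\ne0$, then
$B'=B/(0:x)$ and $B'/\langle x\rangle$ are revlex square-free as well, and $x$ is
a non-zero-divisor on $B'$.

For integral curves, part (1) of the next lemma is known; see \cite{CDV}. We need
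the reducible case, together with part (2).

\begin{Lemma}\label{curves}
Let $K$ be algebraically closed. Let $E$ be a revlex square-free algebra of
dimension at most two that is generated in degree one, and set $D=\Proj E$.
\begin{enumerate}
\item Every integral curve in $D$ has arithmetic genus zero, and so is isomorphic
to $\PP^1$.
\item For every closed point $P\in D$, the tangent lines at $P$ of the integral
curves in $D$ through $P$ are linearly independent.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on the number $N$ of variables, the case $N=0$ being trivial.
Let $x$ be the image of the least variable. If $x=0$, we can drop this variable.
Otherwise put
\[
E'=E/(0:x),\quad F=E'/\langle x\rangle,\quad D'=\Proj E',\quad
D''=\Proj E/\langle x\rangle.
\]
Every integral curve in $D$ lies in $D'$ or in $D''$. The scheme-theoretic
intersection $D'\cap D''=\Proj F$ is finite and reduced. Hence the tangent spaces
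of $D'$ and $D''$ at a common point meet only in $0$. Both assertions hold for
$D''$ by induction, so it suffices to prove them for $D'$. We may assume that
$\dim E'=2$.

The ring $F$ is reduced of dimension one. So $E'$ is Cohen--Macaulay, and
$H^0(\OO_{D'})=K$. Since $F$ has a square-free initial ideal and dimension one,
it has a basis consisting of $1$ and the positive powers of certain variables
$z_1,\dots,z_s$. Thus, for $k\ge1$, $\dim_KF_k$ is the number of $j$ such that
$\deg z_j$ divides $k$. This function of $k$ is eventually constant, because $F$
is generated in degree one. Hence all the $z_j$ have degree one, and
$\dim_KF_k=s$ for $k\ge1$. With $e=\deg x$, we obtain
\[
\dim_KE'_{ke}=1+sk\qquad(k\ge0).
\]
The Hilbert polynomial of $E'$ therefore has constant term $1$. So
$\chi(\OO_{D'})=1$ and $H^1(\OO_{D'})=0$. As $D'$ is a curve, it follows that
$H^1(\OO_Z)=0$ for every closed subscheme $Z\subset D'$. This proves (1).

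Let $C_1,\dots,C_r$ be the integral curves in $D'$ through $P$, and let
$Z_i=C_1\cup\dots\cup C_i$. Each $Z_i$ is connected and reduced, so
$\chi(\OO_{Z_i})=1$. The exact sequence
\[
0\to\OO_{Z_{i+1}}\to\OO_{Z_i}\oplus\OO_{C_{i+1}}\to\OO_{Z_i\cap C_{i+1}}\to0
\]
shows that $Z_i\cap C_{i+1}$ has length one. So the tangent line of $C_{i+1}$ at
$P$ is not contained in the tangent space of $Z_i$. This proves (2).
\end{proof}

\subsection{Construction of the algebra}
Let $T$ and $A=T^{(5)}$ be as in Theorem \ref{thm2}. The ring $A$ is the
anticanonical ring of the classical quintic del Pezzo surface with an $A_4$
singularity. Gorenstein ASL domains of dimension three were studied by
Hibi--Watanabe \cite{HW}. We verify directly everything that we need.

\begin{Lemma}\label{T}
The ring $T$ is a unique factorization domain. For $k\ge0$ and $0\le r\le4$,
\[
\dim_KT_{5k+r}=\frac{5k(k+1)}2+r(k+1)+\varepsilon_r,
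\]
where $\varepsilon_0=1$ and $\varepsilon_r=0$ for $r\ne0$.
\end{Lemma}
\begin{proof}
The rings $T$ and $T/\langle t\rangle=K[u,v,w]/\langle u^3+v^2\rangle$ are
domains, and $T[1/t]=K[t^{\pm1},u,v]$. So $T$ is factorial by Nagata's criterion.
Its Hilbert series is
\[
\frac{1-z^6}{(1-z)(1-z^2)(1-z^3)(1-z^5)}
=\frac{1+\sum_{m\ge1}mz^m}{1-z^5},
\]
and the formula follows by comparing coefficients.
\end{proof}

Let $H=\{\alpha,\beta_1,\beta_2,\gamma_1,\gamma_2,\gamma_3\}$ be the poset with
cover relations
\[
\alpha<\beta_1,\beta_2,\qquad\beta_1<\gamma_1,\gamma_2,\qquad
\beta_2<\gamma_1,\gamma_2,\gamma_3.
\]
Table \ref{table} assigns to each $\sigma\in H$ an element $b_\sigma\in T_5=A_1$
and an ideal $\mathfrak p_\sigma$ of $T$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}
\hline
$\sigma$ & $b_\sigma$ & $\mathfrak p_\sigma$ & $T/\mathfrak p_\sigma$\\
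\hline\hline
$\alpha$ & $uv$ & $0$ & $T$\\
$\beta_1$ & $t^2v$ & $\langle u\rangle$ & $K[t,v,w]/\langle tw-v^2\rangle$\\
$\beta_2$ & $tu(u-t^2)$ & $\langle v\rangle$ & $K[t,u,w]/\langle tw-u^3\rangle$\\
$\gamma_1$ & $t^3(t^2-u)$ & $\langle u,v,w\rangle$ & $K[t]$\\
$\gamma_2$ & $w-tu^2$ & $\langle t,u,v\rangle$ & $K[w]$\\
$\gamma_3$ & $t^3u$ & $\langle v,\,u-t^2,\,w-t^5\rangle$ & $K[t]$\\
\hline
\end{tabular}
\medskip
\caption{Generators and prime ideals}\label{table}
\end{table}

\begin{Proposition}\label{A is ASL}
The ring $A$ is a normal domain of dimension three. It is a homogeneous ASL on
$H$ with generators $b_\sigma$.
\end{Proposition}
\begin{proof}
The first assertion holds because $A$ is a Veronese subring of the normal domain
$T$. For the second, we apply Lemma \ref{criterion} with
$Q_\sigma=\mathfrak p_\sigma\cap A$. Conditions (a) and (b) can be read from the
table. Each $\mathfrak p_\sigma$ is prime and does not contain $b_\sigma$, which
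gives (c). The poset $H$ has $6$, $10$ and $5$ chains of cardinality $1$, $2$ and
$3$, respectively. So the number of multichains $\sigma_1\le\dots\le\sigma_k$ is
\[
6+10(k-1)+5\binom{k-1}2=\frac{5k(k+1)}2+1,
\]
and (d) follows from Lemma \ref{T}.
\end{proof}

\begin{Remark}
Writing $\sigma$ for $b_\sigma$, the five straightening relations are
\begin{gather*}
\beta_1\beta_2=-\alpha\gamma_1,\qquad
\beta_1\gamma_3=\alpha\gamma_1+\alpha\gamma_3,\qquad
\gamma_1\gamma_3=-\beta_2\gamma_1-\beta_2\gamma_3,\\
\gamma_1\gamma_2=\beta_1^2-\beta_2^2-\alpha\beta_1,\qquad
\gamma_2\gamma_3=\alpha\beta_1+\beta_2^2+\beta_2\gamma_3.
\end{gather*}
\end{Remark}

\subsection{Veronese subrings of the algebra}
Let $Y=\Proj T=\Proj A\subset\PP^5$, and let $P\in Y$ be the point $t=u=v=0$. For
a homogeneous element $g\in T$, we write $V(g)=\Proj T/\langle g\rangle$.

\begin{Lemma}\label{surface}
Let $K$ be algebraically closed.
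\begin{enumerate}
\item If $0\ne g\in T_e$ with $e\ge1$, then the curve $V(g)\subset\PP^5$ has
degree $e$. Its arithmetic genus is zero if and only if $e\le4$, and in that case
$P\in V(g)$.
\item The open set $\{w\ne0\}$ of $Y$ is the surface $pq=z^5$ in
$\mathbb A^3$, and $P$ is the origin.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $e=5j-r$ with $j\ge1$ and $0\le r\le4$. By Lemma \ref{T}, for $k\ge j$
we have
\[
\dim_KT_{5k}-\dim_KT_{5k-e}
=ek+1-\Bigl(\frac{(j-1)(5j-2r)}2+\varepsilon_r\Bigr).
\]
So the degree is $e$, and the arithmetic genus is the number in parentheses. It
vanishes exactly when $j=1$ and $r\ne0$, that is, when $e\le4$. In that case $g$
is a polynomial in $t,u,v$, because $\deg w=5$. Hence $g$ vanishes at $P$.

(2) We have $T[1/w]=K[u,v,w^{\pm1}]$. Its part of degree zero is spanned by the
monomials $u^iv^jw^{-(2i+3j)/5}$ with $i\equiv j\pmod5$. It is therefore
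generated by $p=u^5/w^2$, $q=v^5/w^3$ and $z=uv/w$, with the single relation
$pq=z^5$.
\end{proof}

\begin{Theorem}\label{counter}
For $d\ge2$, the ring $A^{(d)}$ is not revlex square-free. In particular, it is
not an ASL on any poset.
\end{Theorem}
\begin{proof}
Suppose that it is revlex square-free. We may assume that $K$ is algebraically
closed. Choose a presentation with as few variables as possible, so that the
image $f$ of the least variable is non-zero. Then $f\in T_{5m}$ for some positive
multiple $m$ of $d$. In particular, $m\ge2$.

The ring $E=A^{(d)}/fA^{(d)}$ is revlex square-free, has dimension two, and is
generated in degree one. Since $fT\cap A^{(d)}=fA^{(d)}$, we have
$\Proj E=V(f)$. Thus $D=V(f)$ is a reduced curve to which Lemma \ref{curves}
applies.

Let $g_1,\dots,g_s$ be the distinct prime factors of $f$ in $T$. They are
homogeneous, and the curves $C_i=V(g_i)$ are the irreducible components of $D$.
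By Lemmas \ref{curves} (1) and \ref{surface} (1), each $C_i$ is smooth, passes
through $P$, and has degree at most $4$. As $D$ is reduced,
\[
10\le5m=\deg D=\sum_{i=1}^s\deg C_i\le4s,
\]
so $s\ge3$. By Lemma \ref{curves} (2), the tangent lines of the $C_i$ at $P$ are
linearly independent. By Lemma \ref{surface} (2), they lie in a space of
dimension three. Hence $s=3$, and the tangent space of $D$ at $P$ has dimension
three.

Let $\OO$ be the local ring of $\mathbb A^3$ at the origin, with maximal ideal
$\mathfrak n$, and let $h\in\OO$ be a lift of $f/w^m$. Then
$\OO_{D,P}=\OO/\langle pq-z^5,h\rangle$, and $h\in\mathfrak n^2$ by the previous
paragraph. Choose a linear form $\xi$ in $p,q,z$ that vanishes on none of the
three tangent lines. We compute the length of $\OO_{D,P}/\langle\xi\rangle$ in
two ways.

Since $D$ is reduced, the length is the sum of the orders of vanishing of $\xi$
on $C_1,C_2,C_3$ at $P$. This sum is $3$. On the other hand,
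$\OO_{D,P}/\langle\xi\rangle$ is the quotient of the two-dimensional regular
local ring $\OO/\langle\xi\rangle$ by two elements in the square of the maximal
ideal. Reducing further modulo the cube of the maximal ideal, we see that the
length is at least $1+2+(3-2)=4$. This is a contradiction.
\end{proof}

Over an infinite field, all the rings $A^{(d)}$ do have square-free quadratic
initial ideals, by Corollary \ref{degeneration}. So Theorem \ref{counter} also
shows that the term order in Theorem \ref{shibuta} cannot always be taken to be
reverse lexicographic, even after a change of coordinates.

\section{Further positive cases}\label{sec:further}
We finish with two more applications of Lemma \ref{criterion}. They show that the
example of the previous section has to be asymmetric and of dimension at least
three.

\subsection{Second Veronese subrings}
We call a homogeneous ASL on $\Pi$ \emph{two-sided} if it is also an ASL on the
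opposite poset, with the same generators. Discrete ASLs and Hibi rings are
two-sided, and for these the next statement is due to Constantinescu \cite{Co}.
The Pl\"ucker ring of a Grassmannian is two-sided as well. Indeed, reversing the
order of the columns gives an automorphism that permutes the Pl\"ucker
coordinates up to sign and reverses their partial order.

\begin{Proposition}
Let $B$ be a two-sided ASL on $\Pi$. Then $B^{(2)}$ is a homogeneous ASL on the
set of intervals $[p,q]$ of $\Pi$, ordered by reverse inclusion, with generators
$b_pb_q$.
\end{Proposition}
\begin{proof}
Let $I_{p,q}=\langle b_r\mid r\notin[p,q]\rangle$ and
$Q_{[p,q]}=I_{p,q}\cap B^{(2)}$. Conditions (a) and (b) of Lemma \ref{criterion}
are clear. The complement of $[p,q]$ is the union of the downward closed set
$\{r\mid r\not\ge p\}$ and the upward closed set $\{r\mid r\not\le q\}$. Applying
Proposition \ref{basic} (2) to $\Pi$ and to its opposite, we see that the
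standard monomials with all indices in $[p,q]$ form a basis of $B/I_{p,q}$.
Multiplication by $b_pb_q$ maps this basis injectively into itself, which gives
(c). Finally, nested sequences of $k$ intervals correspond bijectively to
multichains of $2k$ elements of $\Pi$. This gives (d).
\end{proof}

\subsection{Algebras of dimension at most two}
\begin{Proposition}
Let $K$ be algebraically closed, and let $B$ be a homogeneous ASL on $\Pi$ with
$\dim B\le2$. Then $B^{(d)}$ is a homogeneous ASL for every $d\ge2$.
\end{Proposition}
\begin{proof}
Chains of $\Pi$ have at most two elements. Below, $\beta$ ranges over the
non-maximal elements of $\Pi$, and $\gamma$ over the maximal ones. Let $s_\beta$
be the number of elements above $\beta$, and let $s=\sum_\beta s_\beta$. Let
$P_\gamma\in\Proj B$ be the point at which $b_\gamma$ is the only non-vanishing
generator. Put
\[
B_\beta=B/\langle b_r\mid r\not\ge\beta\rangle,\qquad Y_\beta=\Proj B_\beta.
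\]
By Proposition \ref{basic}, the rings $B_\beta$ and
$B_\beta/\langle b_\beta\rangle$ are reduced, and $b_\beta$ is a non-zero-divisor
on $B_\beta$. So $B_\beta$ is Cohen--Macaulay of dimension two, with Hilbert
function $s_\beta k+1$.

A general form $g_\beta\in B_{d-1}$ cuts out on $Y_\beta$ a reduced set $Z_\beta$
of $(d-1)s_\beta$ points, at none of which $b_\beta$ vanishes. The ring
$B_\beta/\langle g_\beta\rangle$ is Cohen--Macaulay, and its component of degree
$d-1$ has dimension $(d-1)s_\beta$. Hence the points of $Z_\beta$ impose
independent conditions on $B_{d-1}$.

Let $H$ be obtained from $\Pi$ by adding, for each $\beta$, the points of
$Z_\beta$ as maximal elements lying above $\beta$ only. Define elements of $B_d$
by
\[
c_\beta=b_\beta g_\beta,\qquad c_z=b_\beta h_z\quad(z\in Z_\beta),\qquad
c_\gamma=b_\gamma^d+\sum_{\beta<\gamma}b_\beta h_{\beta\gamma}.
\]
Here $h_z\in B_{d-1}$ vanishes on $Z_\beta\setminus\{z\}$ but not at $z$, and
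$h_{\beta\gamma}\in B_{d-1}$ is chosen so that
$b_\gamma^d+b_\beta h_{\beta\gamma}$ vanishes on $Z_\beta$. Let $Q_\beta$, $Q_z$
and $Q_\gamma$ be the ideals in $B^{(d)}$ of $Y_\beta$, $z$ and $P_\gamma$,
respectively.

The form $b_\beta$ vanishes at every $P_\gamma$ and on every $Y_{\beta'}$ with
$\beta'\ne\beta$. The form $b_\gamma$ vanishes on $Y_\beta$ unless
$\beta<\gamma$. Conditions (a), (b) and (c) of Lemma \ref{criterion} follow. The
poset $H$ has $|\Pi|+(d-1)s$ elements and $ds$ chains of cardinality two. So it
has
\[
|\Pi|+(d-1)s+(k-1)ds=|\Pi|+(dk-1)s=\dim_KB_{dk}
\]
multichains $\sigma_1\le\dots\le\sigma_k$, which is (d).
\end{proof}

\end{document}
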